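\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\B{{\cal B}}
\def\K{{\cal K}}
\def\N{{\cal N}}
\def\X{{\cal X}}
\def\modg{{{\rm SL}(2,\ZZ)}}
\def\gap{{\Delta_{\rm gap}}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\title{\bf On the Spectrum of Two-Dimensional Conformal Field Theories
with Central Charge Close to One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study unitary two-dimensional conformal field theories with discrete
spectrum, modular invariant partition function and central charge $c>1$,
such as modular invariant local extensions of a product of two Virasoro
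nets. We prove that as $c$ decreases to $1$ the lightest nontrivial primary
field has dimension at most $(1+o(1))(c-1)/12$, and that the number of
primaries of dimension at most $(c-1)/6$ grows at least as a power of
$1/(c-1)$. The bounds on the gap known so far tend to $1/2$. As a
consequence, the conjectured desert above $c=1$ exists in every class of
theories with a uniform gap, or with a bounded number of relevant fields.
No rationality is assumed. Conversely, for every $c>1$ we construct a
modular invariant partition function with discrete spectrum, positive
integer multiplicities, no currents and gap exactly $(c-1)/12$. Thus the
bound is asymptotically optimal among partition functions, and modular
invariance in genus one excludes no value $c>1$.
\end{abstract}

\section{Introduction}

Buchholz, Mack and Todorov \cite{BMT} proposed to classify conformal field
theories by determining the local extensions of the Virasoro nets. For
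central charge $c<1$ this was achieved by Kawahigashi and Longo, first on
the circle \cite{KL} and then in two space-time dimensions \cite{KL2}. The
study of the region $c\geq 1$ in this framework was taken up by Carpi
\cite{Car} and Xu \cite{Xu}, who classified large classes of extensions at
$c=1$; for recent results at this value see \cite{CGG,GR}, and for the
partition functions of rational theories see \cite{Kir}. Carpi also showed
that, for many values of $c>1$, the sectors of lowest weight
$h\geq (c-1)/24$ have infinite statistical dimension. This is an obstacle
to the use of finite index methods beyond $c=1$.

The first question which a classification has to answer there is whether
anything exists just above $c=1$. No unitary two-dimensional theory with
discrete spectrum and modular invariant partition function is known for
$1<c<8/7$, and it has been conjectured that an interval $(1,1+\epsilon)$
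contains none. We refer to \cite[Sect.~5]{KPV} and \cite{Nak} for the
present state of this \emph{desert conjecture}. For theories which are not
rational, the main general tool is the modular bootstrap \cite{Hel,FK,CLWY}.
It bounds the lowest nonzero dimension $\gap$ of a primary field, and for
$1\leq c\leq 4$ it gives, numerically, $\gap\leq c/6+1/3$. This bound is
continuous at $c=1$, where it is attained by the ${\rm SU}(2)_1$ model. It
uses the positivity of the multiplicities but not their integrality.
Numerical work indicates that integrality gives more \cite{FL}. In
particular, searches reported in \cite[Sect.~5]{KPV} find no spectra with
$1<c<1.06$ and $0.3<\gap<0.5$.

In this paper we determine the asymptotics, as $c\downarrow 1$, of the best
bound on the gap that follows from modular invariance, positivity and
integrality. Our first main result (Theorem \ref{main}) is that the number
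of primaries of dimension at most $(1+\epsilon)(c-1)/12$ is at least
$$e^{-C/\epsilon}\,(c-1)^{-1/16},\qquad 0<\epsilon\leq 1,$$
where $C$ is an absolute constant. Hence the largest possible gap drops
discontinuously from $1/2$ to $0$ at $c=1$. The desert conjecture follows
for every class of theories in which the gap is bounded below, or the number
of relevant fields is bounded above (Corollary \ref{desert}). Our second main
result (Theorem \ref{exist}) is that for every $c>1$ there is a discrete
modular invariant spectrum, with integer multiplicities and without
currents, whose gap is exactly $(c-1)/12$. So the supremum $\Delta^*(c)$ of
the gaps of all such spectra satisfies (Corollary \ref{sharp})
$$\lim_{c\downarrow 1}\frac{\Delta^*(c)}{c-1}=\frac1{12}.$$

The first proof starts from the known fact that, in the momentum variables
of the oscillator representations, modular invariance is a Poisson summation
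formula. For $c>1$ the vacuum has imaginary momentum, and so the density of
primaries grows exponentially. On the other hand, a suitable smoothing of
the spectrum is almost positive definite. By an argument of Wiener (see
\cite{Sha}) its fourth power is therefore largest, on average, near the
origin. For a sum of unit masses these two facts conflict, unless many of
the masses lie very close to the origin. One may regard this as a
quantitative relative of C\'ordoba's characterization of Dirac combs
\cite{Cor}.

The second proof uses the Poincar\'e series of Maloney and Witten \cite{MW}
and Keller and Maloney \cite{KM}. These have continuous spectral densities,
which are in part negative \cite{BOSW}. We restore positivity by adding
states with spin, following Di Ubaldo and Perlmutter \cite{DP}, and then
make the spectrum discrete by a fixed point argument. The freedom to move
the points of a very dense set is also the theme of \cite{KNS}. The
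existence problem has mostly been considered for large $c$, in connection
with three-dimensional gravity, and we claim no priority in that regime.

We do not prove the desert conjecture in full. What remains is to exclude
theories with very many fields of dimension $O(c-1)$, and Theorem
\ref{exist} shows that the torus partition function alone cannot do this.
We do not assert that the spectra we construct belong to conformal nets.
The constants in Theorem \ref{main} are effective, but too large for
numerical use.

\section{Preliminaries}

\subsection{Virasoro characters}

Throughout, $c>1$. As for the oscillator representations in
\cite[Sect.~4]{Car}, we write
$$c=1+12\lambda^2,\qquad \lambda>0 .$$
For each $h\geq 0$ the irreducible Virasoro module $L(c,h)$ is unitary. With
$q=e^{2\pi i\tau}$, $\tau=\tau_1+i\tau_2$, $\tau_2>0$, its character is
\begin{equation}
\label{char}
\chi_h(\tau)=\frac{q^{h-\lambda^2/2}}{\eta(\tau)}\quad (h>0),\qquad
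\chi_0(\tau)=\frac{q^{-\lambda^2/2}(1-q)}{\eta(\tau)},
\end{equation}
see \cite{KR}. Here $\eta$ is the Dedekind function, and
$\sqrt{\tau_2}\,|\eta(\tau)|^2$ is invariant under $\modg$. The
{\bf momentum} of $h$ is $P(h)=\sqrt{2h-\lambda^2}$. It is real for
$h\geq\lambda^2/2=(c-1)/24$ and imaginary otherwise.

\subsection{Two-dimensional nets and their partition functions}

\begin{definition}
\label{defspec}
A {\bf modular spectrum} with central charge $c$ is a countable family of
pairs $(h_j,\bar h_j)$ of nonnegative real numbers, repetitions being
allowed, with the following properties.
\begin{itemize}
\item[(i)] Exactly one member of the family is $(0,0)$.
\item[(ii)] $h_j-\bar h_j\in\ZZ$ for every $j$.
\item[(iii)] $\sum_j e^{-\beta(h_j+\bar h_j)}<\infty$ for every $\beta>0$.
\item[(iv)] $Z(\tau)=\sum_j\chi_{h_j}(\tau)\overline{\chi_{\bar h_j}(\tau)}$
satisfies $Z(-1/\tau)=Z(\tau)$.
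\end{itemize}
\end{definition}

The members of the family are called {\bf primaries}, and $(0,0)$ is the
{\bf vacuum}. The {\bf dimension} of a primary is $\Delta_j=h_j+\bar h_j$
and its {\bf spin} is $h_j-\bar h_j$. A {\bf current} is a primary with
exactly one vanishing weight. We denote by $N(\Delta)$ the number of
primaries with $\Delta_j\leq\Delta$, and by $\gap$ the smallest nonzero
dimension. A primary of dimension less than one has spin zero.

Let $\B$ be a local diffeomorphism covariant net in two dimensions
\cite{KL2}, with both central charges equal to $c$. It is an extension of
the tensor product of two Virasoro nets. We call $\B$ {\bf modular} if
$e^{-\beta(L_0+\bar L_0)}$ is of trace class for all $\beta>0$ and
${\rm Tr}(q^{L_0-c/24}\bar q^{\bar L_0-c/24})$ is invariant under $\modg$.
The vacuum Hilbert space is then a direct sum of completions of modules
$L(c,h_j)\otimes L(c,\bar h_j)$, and the pairs $(h_j,\bar h_j)$ form a
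modular spectrum. Only Definition \ref{defspec} is used below, so our results
apply equally to other axiomatizations of compact unitary conformal field
theory.

\subsection{A summation formula}
\label{secsum}

Fix a modular spectrum. To a weight $h$ we attach the two numbers
$\pm P(h)$, with sign $+1$. If $h=0$ we attach in addition the numbers
$\pm P(1)$, with sign $-1$. The {\bf points} of the primary $j$ are the
pairs $x=(x_1,x_2)\in\CC^2$ with $x_1$ attached to $h_j$ and $x_2$ attached
to $\bar h_j$. Their sign $\sigma(x)$ is the product of the two signs. A
primary has at most $16$ points. Sums over $x$ run over the points of all
primaries, with repetitions. We use the bilinear notation
$x\cdot\xi=x_1\xi_1+x_2\xi_2$ and $x^2=x\cdot x$.

Put $g_h(s)=e^{-\pi s(2h-\lambda^2)}$ for $h>0$ and
$g_0(s)=e^{\pi s\lambda^2}(1-e^{-2\pi s})$, and let
\begin{equation}
\label{theta}
\Theta(s_1,s_2)=\sum_x\sigma(x)e^{-\pi(s_1x_1^2+s_2x_2^2)}
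=4\sum_j g_{h_j}(s_1)g_{\bar h_j}(s_2).
\end{equation}
For $s_1,s_2>0$ all the terms of the last sum are positive.

\begin{lemma}
\label{poisson}
For $s_1,s_2,u>0$ and $\xi\in\CC^2$ we have
\begin{eqnarray}
\label{inv}
\Theta(s_1,s_2)&=&(s_1s_2)^{-1/2}\,\Theta(1/s_1,1/s_2),\\
\label{sum}
\sum_x\sigma(x)e^{-\pi u(x-\xi)^2}&=&
\frac1u\sum_x\sigma(x)e^{-\pi x^2/u}e^{2\pi i\,x\cdot\xi}.
\end{eqnarray}
\end{lemma}

\begin{proof}
By (iii), $\Theta$ is holomorphic for $\re s_1,\re s_2>0$. By
(\ref{char}), $\Theta(-i\tau,i\bar\tau)=4|\eta(\tau)|^2Z(\tau)$. So (iv)
gives (\ref{inv}) on the totally real submanifold $s_2=\bar s_1$, and hence
everywhere. Now consider
$$D(s,\xi)=\sum_x\sigma(x)\Big(\prod_{k=1}^2 s_k^{-1/2}
e^{-\pi(x_k-\xi_k)^2/s_k}-\prod_{k=1}^2e^{-\pi s_kx_k^2+2\pi ix_k\xi_k}\Big).$$
This function is entire in $\xi$ and even in each $\xi_k$. It satisfies the
two heat equations $\partial_{\xi_k}^2D=4\pi\,\partial_{s_k}D$, and
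$D(s,0)=0$ by (\ref{inv}). Hence all its Taylor coefficients in $\xi$
vanish. Taking $s_1=s_2=1/u$ gives (\ref{sum}).
\end{proof}

\section{Light primaries and the gap above $c=1$}

In this section we fix a modular spectrum with $\lambda\leq 1$. The letters
$C$ and $\kappa$ denote positive absolute constants, whose values may change
from line to line. We put
\begin{gather*}
t=\lambda^{-2},\qquad m=\sum_je^{-2\pi t\Delta_j},\\
w=\sum_j\big(e^{-2\pi(h_j+2t\bar h_j)}+e^{-2\pi(2th_j+\bar h_j)}\big).
\end{gather*}
Thus $m\geq 1$ counts the primaries of dimension $O(\lambda^2)$, and
$w\geq 1$ counts those of bounded spin with one weight $O(\lambda^2)$. Our
aim is to show that $m$ is large.

A point is {\bf regular} if its primary satisfies
$\min(h_j,\bar h_j)\geq\lambda^2/2$, and {\bf singular} otherwise. Regular
points are real and have sign $+1$. Let $x'\in\RR^2$ be the real part of
$x$. Every point $x$ of the primary $j$ satisfies
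\begin{equation}
\label{points}
|\im x_k|\leq\lambda,\qquad |x'|^2\geq x^2\geq 2\Delta_j-2\lambda^2 .
\end{equation}
In particular
\begin{equation}
\label{modulus}
|e^{-\pi u(x-\xi)^2}|\leq Ce^{-\pi u|x'-\xi|^2}\qquad
(\xi\in\RR^2,\ 0<u\leq t).
\end{equation}
A singular point has a coordinate with $|x_k'|\leq\sqrt2$.

\begin{lemma}
\label{count}
We have
$$\sum_{x\ {\rm regular}}e^{-\pi|x|^2/(20t)}\leq Ctm,\qquad
\sum_{x\ {\rm singular}}e^{-\pi|x'|^2/(20t)}\leq C\sqrt t\,w .$$
\end{lemma}

\begin{proof}
Let $s=1/(20t)$. By (\ref{theta}) and (\ref{inv}) the first sum is at most
$\Theta(s,s)=20t\,\Theta(20t,20t)\leq Ctm$.

Suppose that $j$ is not the vacuum and that $\bar h_j<\lambda^2/2$. Then
$h_j\neq 0$, because the spin is an integer. Hence
$g_{h_j}(s)g_{\bar h_j}(1)\geq\kappa e^{-2\pi s\Delta_j}$. The same holds with
the two weights exchanged. By (\ref{points}) the second sum is therefore at
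most
$$C\big(1+\Theta(s,1)+\Theta(1,s)\big)
\leq C\sqrt t\,\big(1+\Theta(20t,1)+\Theta(1,20t)\big)\leq C\sqrt t\,w.
\qedhere$$
\end{proof}

For $\xi\in\RR^2$ we consider the smoothed spectrum
$$G(\xi)=\sum_x\sigma(x)e^{-\pi t(x-\xi)^2}
=\frac1t\sum_x\sigma(x)e^{-\pi x^2/t}e^{2\pi i\,x\cdot\xi}.$$
Separating regular from singular points in each of the two sums, we get
\begin{equation}
\label{split}
G=H+B=F+E .
\end{equation}
Here $H$ and $B$ are the regular and singular parts of the first sum, and
$F$ and $E$ those of the second. So $H$ is a sum of positive Gaussians, while
$F$ is the Fourier transform of an even, finite, positive measure on $\RR^2$.
By Lemma \ref{count},
\begin{equation}
\label{FE}
|F(\xi)|\leq Cm,\qquad
|E(\xi)|\leq Ct^{-1/2}w\,e^{2\pi\lambda(|\xi_1|+|\xi_2|)} .
\end{equation}

\begin{lemma}
\label{wm}
There is an absolute constant $t_0$ such that $w\leq Cm$ if $t\geq t_0$.
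\end{lemma}

\begin{proof}
For an integer $J\geq 1$ let $n_J=\sum e^{-4\pi t\bar h_j}$, the sum being
over the primaries of spin $J$. Summing over the points of each primary we
find
$$G(\sqrt{2J},0)=2\sum_jg_{\bar h_j}(t)\,\gamma_j ,$$
where $\gamma_j$ is the signed sum of $e^{-\pi t(x_1-\sqrt{2J})^2}$ over the
numbers $x_1$ attached to $h_j$. Note that
$\kappa e^{-2\pi t\bar h}\leq g_{\bar h}(t)\leq Ce^{-2\pi t\bar h}$.

If $h_j<\lambda^2/2$, then $|\gamma_j|\leq C$ and
$g_{\bar h_j}(t)\leq Ce^{-2\pi t\Delta_j}$. These terms contribute at most
$Cm$ in modulus. All the other terms are positive. If $j$ has spin $J$, then
$h_j\geq 1$ and
$$(P(h_j)-\sqrt{2J})^2\leq|P(h_j)^2-2J|\leq 2\bar h_j+\lambda^2,$$
so that $g_{\bar h_j}(t)\gamma_j\geq\kappa e^{-4\pi t\bar h_j}$. Using
(\ref{FE}) we obtain
$$n_J\leq C\big(|G(\sqrt{2J},0)|+m\big)
\leq C\big(m+t^{-1/2}w\,e^{2\pi\sqrt{2J}}\big).$$
A primary of spin at most zero has $2t\bar h_j\geq t\Delta_j$. Hence
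$$\sum_je^{-2\pi(h_j+2t\bar h_j)}\leq m+\sum_{J\geq1}e^{-2\pi J}n_J
\leq C(m+t^{-1/2}w).$$
The other half of $w$ is treated in the same way. Since $w$ is finite, the
claim follows for $t$ large.
\end{proof}

We now come to the central estimate.

\begin{proposition}
\label{key}
If $t\geq t_0$ then $m\geq\kappa\,t^{1/16}$.
\end{proposition}

\begin{proof}
Define $\ell\geq 0$ by $e^{16\pi\lambda\ell}=t$, and let $X=(\ell,\ell)$.
Thus $\ell^2/t=(\log t)^2/(16\pi)^2$. For $z\in\RR^2$ let
$\varphi_z(\xi)=e^{-\pi|\xi-z|^2/t}$, and let $\|\cdot\|$ be the norm of
$L^4(\RR^2,\varphi_X\,d\xi)$. We shall use the identity
\begin{equation}
\label{gauss}
\int e^{-\pi u|\xi-y|^2}\varphi_z(\xi)\,d\xi
=\frac{e^{-\pi|y-z|^2/(t+1/u)}}{u+1/t},
\end{equation}
and we replace $w$ by $Cm$ throughout. By (\ref{split}),
$\|H\|\leq\|E\|+\|F\|+\|B\|$. We show that each term on the right is at most
$Cm$, and then bound $\|H\|$ from below.

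\smallskip
\emph{The term $E$.} Since $\lambda^2t=1$, we have
$$\int e^{8\pi\lambda(|\xi_1|+|\xi_2|)}\varphi_z\,d\xi
\leq Ct\,e^{8\pi\lambda(|z_1|+|z_2|)}.$$
For $z=0$ and $z=X$ the right side is at most $Ct^2$. So (\ref{FE}) gives
\begin{equation}
\label{E4}
\int|E|^4\varphi_0\,d\xi\leq Cm^4,\qquad \|E\|^4\leq Cm^4 .
\end{equation}

\emph{The term $F$.} The function $F$ is real, and $F^4$ is the Fourier
transform of a finite positive measure. The Fourier transform of $\varphi_0$
is positive and equals the modulus of that of $\varphi_X$. Hence
$$\|F\|^4\leq\int F^4\varphi_0\,d\xi .$$
At each point either $|F|\leq 2|G|$ or $|F|\leq 2|E|$. Therefore
$F^4\leq Cm^3|G|+16|E|^4$. By (\ref{modulus}), (\ref{gauss}) and Lemma
\ref{count},
$$\int|G|\varphi_0\,d\xi\leq\frac Ct\sum_xe^{-\pi|x'|^2/(2t)}\leq Cm .$$
Together with (\ref{E4}) this gives $\|F\|\leq Cm$.

\smallskip
\emph{The term $B$.} Let $x$ be singular, say with $|x_2'|\leq\sqrt2$. The
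inequalities
$$(x_1'-\ell)^2+\tfrac13\ell^2\geq\tfrac14(x_1')^2,\qquad
(x_2'-\ell)^2\geq\tfrac23\ell^2-2(x_2')^2$$
give $|x'-X|^2\geq\frac14|x'|^2+\frac13\ell^2-5$. So Lemma \ref{count}
yields
\begin{equation}
\label{far}
\sum_{x\ {\rm singular}}e^{-\pi|x'-X|^2/(5t)}
\leq C\sqrt t\,m\,e^{-\kappa(\log t)^2}\leq Cm .
\end{equation}
By (\ref{modulus}), and (\ref{gauss}) with $u=4t$, the term of $B$ which
belongs to $x$ has norm at most $Ce^{-\pi|x'-X|^2/(5t)}$. Hence
$\|B\|\leq Cm$.

\smallskip
\emph{The lower bound.} Each Gaussian in $H$ has coefficient one, so
\begin{equation}
\label{integ}
H(\xi)^4\geq\sum_{x\ {\rm regular}}e^{-4\pi t|x-\xi|^2}.
\end{equation}
Let $T=t+1/(4t)$. We integrate (\ref{integ}) by means of (\ref{gauss}), add
the singular points at the cost (\ref{far}), and apply (\ref{sum}) with
$u=1/T$. The result is
$$\|H\|^4\geq\frac1{4T}\sum_{x\ {\rm regular}}e^{-\pi|x-X|^2/T}
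\geq\frac14\sum_x\sigma(x)e^{-\pi Tx^2}e^{2\pi i\,x\cdot X}-Cm .$$
Consider the last sum. The points with two nonzero imaginary coordinates
have sign $+1$ and come in groups $(\pm i\beta_1,\pm i\beta_2)$. Each group
contributes the positive amount
$$4e^{\pi T(\beta_1^2+\beta_2^2)}\cosh(2\pi\beta_1\ell)\cosh(2\pi\beta_2\ell).$$
For the vacuum $\beta_1=\beta_2=\lambda$, and this amount is at least
$e^{4\pi\lambda\ell}=t^{1/4}$. Every other point has a real coordinate, so
that $|e^{2\pi ix\cdot X}|\leq e^{2\pi\lambda\ell}=t^{1/8}$. Moreover
$\sum_xe^{-\pi Tx^2}\leq Cm$, by (\ref{points}) and $t\leq T\leq 2t$. Thus
$$\|H\|^4\geq\tfrac14t^{1/4}-Cm\,t^{1/8}.$$
Combining this with $\|H\|\leq Cm$ we get
$t^{1/4}\leq C(m^4+m\,t^{1/8})$, which proves the claim.
\end{proof}

\begin{remark}
The integrality of the multiplicities enters only through (\ref{integ}).
The proof remains valid for real multiplicities which are all at least one.
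\end{remark}

To pass from $m$ to the counting function we need a doubling property. Let
$$W(u)=\sum_je^{-2\pi u(\Delta_j-\lambda^2)},$$
so that $W(t)=e^{2\pi}m$.

\begin{lemma}
\label{doubling}
If $1\leq u\leq u'$ then $W(u')\geq\kappa\,(u/u')^3\,W(u)$.
\end{lemma}

\begin{proof}
For $0<s'\leq s\leq 1$ and every $h\geq0$ we have
$g_h(s')\geq e^{-\pi}(s'/s)g_h(s)$, by the concavity of $1-e^{-2\pi s}$.
Hence $\Theta(s',s')\geq e^{-2\pi}(s'/s)^2\Theta(s,s)$. Take $s=1/u$ and
$s'=1/u'$, and apply (\ref{inv}). It remains to note that
$2W(u)\leq\Theta(u,u)\leq 4W(u)$ for $u\geq 1$.
\end{proof}

\begin{theorem}
\label{main}
There is an absolute constant $C$ such that every modular spectrum with
central charge $c>1$ satisfies
$$N\Big((1+\epsilon)\frac{c-1}{12}\Big)\geq e^{-C/\epsilon}(c-1)^{-1/16}
\qquad(0<\epsilon\leq 1).$$
In particular this holds for the primaries of every modular two-dimensional
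net with $c>1$.
\end{theorem}

\begin{proof}
The left side is at least one. By taking $C$ large we may therefore assume
that $t=12/(c-1)\geq\max(t_0,2)$. By Lemma \ref{doubling} there is an absolute
constant $A\geq 1$ such that $e^{-\pi A}W(u/2)\leq\frac12W(u)$ for all
$u\geq 2$. The primaries with $\Delta_j>\lambda^2+A/u$ contribute at most
$e^{-\pi A}W(u/2)$ to $W(u)$. Each of the others contributes at most
$e^{2\pi u\lambda^2}$. Hence
$$N(\lambda^2+A/u)\geq\tfrac12e^{-2\pi u\lambda^2}W(u).$$
Take $u=At/\epsilon$. By Lemma \ref{doubling} and Proposition \ref{key},
$$N((1+\epsilon)\lambda^2)\geq
\kappa\,(\epsilon/A)^3e^{-2\pi A/\epsilon}\,t^{1/16}.\qedhere$$
\end{proof}

\begin{corollary}
\label{gapbound}
There are absolute constants $C'$ and $c_0\in(1,2)$ such that every modular
spectrum with $1<c<c_0$ satisfies
$$\gap\leq\frac{c-1}{12}\Big(1+\frac{C'}{|\log(c-1)|}\Big).$$
\end{corollary}

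\begin{proof}
Take $\epsilon=32C/|\log(c-1)|$ in Theorem \ref{main}. The lower bound becomes
$(c-1)^{-1/32}>1$, so the vacuum is not the only primary counted.
\end{proof}

\begin{corollary}
\label{desert}
There is an absolute constant $\kappa>0$ with the following property. If a
modular spectrum with $c>1$ has at most $n$ primaries of dimension at most
$\Delta_0$, then
$$c\geq 1+\min(6\Delta_0,\kappa\,n^{-16}).$$
In particular, in any class of modular nets with a uniform gap, or with a
bounded number of primaries of dimension less than two, no central charge
lies in a sufficiently small interval $(1,1+\epsilon)$.
\end{corollary}

\begin{proof}
If $c-1<6\Delta_0$, then Theorem \ref{main} with $\epsilon=1$ gives
$n\geq e^{-C}(c-1)^{-1/16}$.
\end{proof}

\section{On the existence of modular spectra with $c>1$}

In this section $\lambda>0$ is arbitrary and fixed, and constants may depend
on it. For $J\in\ZZ$ and $p$ real or imaginary, put $Q=\sqrt{p^2+2|J|}$. Let
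$(P,\bar P)=(Q,p)$ if $J\geq 0$, and $(P,\bar P)=(p,Q)$ if $J<0$. Define
$$e_{J,p}(\tau)=\sqrt{\tau_2}\,e^{i\pi\tau P^2-i\pi\bar\tau\bar P^2}
=\sqrt{\tau_2}\,e^{2\pi iJ\tau_1-2\pi\tau_2(p^2+|J|)} .$$
If $p^2>-\lambda^2$, this is the contribution to $\sqrt{\tau_2}|\eta|^2Z$ of
a primary of spin $J$ with
\begin{equation}
\label{weights}
\min(h,\bar h)=\tfrac12(\lambda^2+p^2),\qquad \Delta=\lambda^2+p^2+|J| .
\end{equation}
The contribution of the vacuum is
\begin{equation}
\label{vac}
e_{0,i\lambda}-e_{1,i\lambda}-e_{-1,i\lambda}+e_{0,b},\qquad b^2=2-\lambda^2 .
\end{equation}

Let $\X=\ZZ\times[0,\infty)$. For a real function $\rho$ on $\X$ we write
$$\langle\rho\rangle=\sum_{J\in\ZZ}\int_0^\infty\rho(J,p)\,e_{J,p}\,dp .$$
We call $\rho$ a {\bf density} if this converges absolutely for every
$\tau$. For $(J',p')\in\X$, with the associated $Q',P',\bar P'$, let
\begin{equation}
\label{kernel}
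K_{J,p}(J',p')=\frac4{Q'}\sum_{s=1}^\infty\frac{S(J,J';s)}s
\Big(\cos\frac{2\pi PP'}s\,\cos\frac{2\pi\bar P\bar P'}s-1\Big).
\end{equation}
Here $S(J,J';s)$ is the Kloosterman sum. We need only that it is real, that
$|S(J,J';s)|\leq s$, and that $S(J,J';1)=1$. The elementary inequality
\begin{equation}
\label{cos}
|\cos z_1\cos z_2-1|\leq C(|z_1|^2+|z_2|^2)e^{|\im z_1|+|\im z_2|}
\end{equation}
shows that the series converges absolutely, and that $K_{J,p}$ is a locally
bounded density. We put
$$\Phi_{J,p}=e_{J,p}+\langle K_{J,p}\rangle .$$
The next lemma is a form of the Poincar\'e series computation of
\cite{MW,KM}. A proof is given in the Appendix.

\begin{lemma}
\label{poincare}
For every $J\in\ZZ$ and all real or imaginary $p_1,p_2$, the function
$\Phi_{J,p_1}-\Phi_{J,p_2}$ is invariant under $\modg$.
\end{lemma}

We first show that the error made in discretizing a density can be
compensated by a density of polynomial growth. Let $\K$ be the set of
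$U\in L^\infty(\X)$ with $0\leq U\leq 1$. In the weak$^*$ topology it is
compact, convex and metrizable.

\begin{lemma}
\label{correction}
There are a constant $C_0$ and, for each $U\in\K$, a density $\rho_U$ such
that the following hold.
\begin{itemize}
\item[(a)] $|\rho_U(J,p)|\leq C_0(1+|J|+p)^3$.
\item[(b)] For every $(J,p)\in\X$ the map
$U\mapsto\int_0^p\rho_U(J,r)\,dr$ is continuous.
\item[(c)] The function
$\sum_J\int_0^\infty U(J,p)\,\partial_pe_{J,p}\,dp+\langle\rho_U\rangle$ is
invariant under $\modg$.
\end{itemize}
\end{lemma}

\begin{proof}
For real $p$ and $k\geq0$, the first and second derivatives of
$p\mapsto\cos(k\sqrt{p^2+2|J|})$ are bounded by $k$ and $k^2$. So the second
derivative in $p$ of the bracket in (\ref{kernel}) is at most
$(4\pi Q'/s)^2$. Therefore
\begin{equation}
\label{second}
|\partial_p^2K_{J,p}(J',p')|\leq CQ',
\end{equation}
uniformly in $(J,p)\in\X$.

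Let $\varepsilon=\varepsilon(J,p)=(1+|J|+\lfloor p\rfloor)^{-3}$, which is
integrable on $\X$, and consider
$$\Psi_U=\sum_J\int_0^\infty U(J,p)\Big(\partial_p\Phi_{J,p}
-\frac{\Phi_{J,p+\varepsilon}-\Phi_{J,p}}{\varepsilon}\Big)dp .$$
By Lemma \ref{poincare} the integrand is invariant under $\modg$ for each
$(J,p)$. We insert the definition of $\Phi_{J,p}$ and treat the resulting
terms separately.

The derivative of $e_{J,p}$ gives the first summand in (c). The difference
quotient of $e_{J,p}$ gives $\langle\rho_U'\rangle$, where
$$\rho_U'(J,p)=\frac{U(J,p)}{\varepsilon(J,p)}-\sum_{k\geq 0}
\frac{(U1_{[k,k+1)})(J,\,p-\varepsilon(J,k))}{\varepsilon(J,k)} .$$
At most two values of $k$ contribute, so $\rho_U'$ satisfies (a). The
remaining terms give $\langle\rho_U''\rangle$, where
$$\rho_U''=\sum_J\int_0^\infty U(J,p)\Big(\partial_pK_{J,p}
-\frac{K_{J,p+\varepsilon}-K_{J,p}}{\varepsilon}\Big)dp .$$
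By (\ref{second}) the integrand, evaluated at $(J',p')$, is at most
$C\varepsilon(J,p)Q'$. Hence $|\rho_U''(J',p')|\leq CQ'$, and all the sums
and integrals converge absolutely.

Thus $\rho_U=\rho_U'+\rho_U''$ satisfies (a) and (c). The map in (b) is the
pairing of $U$ with an integrable function on $\X$, so it is continuous.
\end{proof}

Next we construct a continuous spectrum which dominates all these
corrections. Fix an integer $n\geq\max(1,\lambda^2)$ and put
$\mu=3\lambda/4$. Let $Y$ be the sum of (\ref{vac}) and
$e_{n,i\mu}+e_{-n,i\mu}$.

\begin{lemma}
\label{background}
There are an integer $M_0\geq 1$ and a density $\rho_0$ such that
$Y+M_0e_{0,0}+\langle\rho_0\rangle$ is invariant under $\modg$ and
$$\rho_0(J,p)>C_0(1+|J|+p)^3\qquad\mbox{on }\X .$$
\end{lemma}

\begin{proof}
Replace each of the six terms $\pm e_{J,p_0}$ of $Y$ by
$\pm(\Phi_{J,p_0}-\int_0^1\Phi_{J,p}\,dp)$. By Lemma \ref{poincare} the sum
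is invariant. It has the form $Y+\langle\rho_1\rangle$, with $\rho_1$ a
locally bounded density.

All the momenta occurring in $Y$ have imaginary part at most $\lambda$ in
modulus. We write out the terms with $s=1$ in (\ref{kernel}) and estimate
the others by (\ref{cos}). With
$$v(u)=\cosh 2\pi\lambda u-\cos 2\pi bu,\qquad P_0=\sqrt{2n-\mu^2}>0,$$
we find for $(J,p)\in\X$ and $Q\geq 1$ that
\begin{align*}
\tfrac14Q\,\rho_1(J,p)={}&v(Q)v(p)+\cosh(2\pi\mu Q)\cos(2\pi P_0p)\\
&+\cos(2\pi P_0Q)\cosh(2\pi\mu p)+O\big(Q^2e^{\pi\lambda(Q+p)}\big).
\end{align*}
Since $|\im b|<\lambda$, we have $v(u)>0$ for $u>0$ and
$v(u)\sim\frac12e^{2\pi\lambda u}$ as $u\to\infty$. Choose $u_0>0$ such that
$\cos 2\pi P_0u\geq\frac12$ on $[0,u_0]$, and let $Q$ be large. If
$p\leq u_0$, the first term is nonnegative. The second is at least
$\frac14e^{3\pi\lambda Q/2}$ and dominates the rest. If $u_0\leq p\leq Q$,
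the first term is at least a positive constant times
$e^{2\pi\lambda(Q+p)}$ and dominates the rest. In both cases
$\rho_1(J,p)\geq e^{\pi\lambda Q}$. So there is $Q_1$ such that $\rho_1$
satisfies the required inequality for $Q\geq Q_1$.

To treat the bounded set $\{Q\leq Q_1\}$ we add positive invariant functions.
The theta function of the free boson of radius $R$,
$$\theta_R=\sum_{k,l\in\ZZ}e_{kl,\,p_{k,l}(R)},\qquad
p_{k,l}(R)=\frac1{\sqrt2}\,\Big|\frac{|k|}R-|l|R\Big| ,$$
is invariant under $\modg$ by Poisson summation. So is the constant
$1=2\sqrt2\int_0^\infty e_{0,p}\,dp$. For an integer $L\geq 1$ we have
$$1+\int_1^{e^L}\theta_R\,\frac{dR}R=L\,e_{0,0}+\langle\rho_2\rangle$$
with a density $\rho_2\geq 0$. The term $(k,l)=(J,1)$ contributes at least
$1/Q$ to $\rho_2(J,p)$ whenever $R=(p+Q)/\sqrt2$ lies in $[1,e^L]$. For
$J\neq 0$ we always have $R\geq 1$, and for $J=0$ the constant gives
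$\rho_2\geq 2\sqrt2$. So, for $L$ large, $\rho_2$ is bounded below by a
positive constant on $\{Q\leq Q_1\}$. Now take $\rho_0=\rho_1+M\rho_2$ and
$M_0=ML$, where $M$ is a large integer.
\end{proof}

\begin{theorem}
\label{exist}
For every $c>1$ there is a modular spectrum with central charge $c$ which
has no currents and satisfies $\gap=(c-1)/12$.
\end{theorem}

\begin{proof}
For $U\in\K$ put
$$\N_U(J,p)=\int_0^p(\rho_0+\rho_U)(J,r)\,dr .$$
By Lemmas \ref{correction} and \ref{background} this is a continuous and
strictly increasing function of $p$, which tends to infinity. Its fractional
part $\{\N_U\}$ belongs to $\K$.

The map $U\mapsto\{\N_U\}$ is continuous on $\K$. Indeed, if $U_k\to U$,
then $\N_{U_k}\to\N_U$ pointwise by Lemma \ref{correction}(b). The
fractional parts then converge wherever $\N_U$ is not an integer, that is,
outside a countable set. Hence they converge weak$^*$, by dominated
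convergence. By the Schauder--Tychonoff theorem \cite[V.10.5]{DS} there is
$U\in\K$ with $U=\{\N_U\}$.

For this $U$, and for $k\geq 1$, define $p(J,k)>0$ by $\N_U(J,p(J,k))=k$.
Since $\lfloor\N_U\rfloor=\N_U-U$, integration by parts gives
$$\sum_{k\geq1}e_{J,p(J,k)}=\int_0^\infty e_{J,p}\,d\lfloor\N_U\rfloor
=\int_0^\infty(\rho_0+\rho_U)\,e_{J,p}\,dp
+\int_0^\infty U\,\partial_pe_{J,p}\,dp .$$
The sum of the left sides over $J$ converges absolutely, because
$|e_{J,p}|$ decreases with $p$ and $\lfloor\N_U\rfloor\leq\N_U$. By Lemma
\ref{background} and Lemma \ref{correction}(c), the function
$$Y+M_0\,e_{0,0}+\sum_{J\in\ZZ}\sum_{k\geq1}e_{J,p(J,k)}$$
is therefore invariant under $\modg$. It equals $\sqrt{\tau_2}|\eta|^2Z$ for
the family consisting of the vacuum, the two primaries $(\pm n,i\mu)$, $M_0$
copies of the primary with $J=p=0$, and the primaries $(J,p(J,k))$.

This family satisfies (i)--(iv) of Definition \ref{defspec}. By
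(\ref{weights}), all its members other than the vacuum have
$\min(h,\bar h)\geq\frac7{32}\lambda^2>0$ and $\Delta\geq\lambda^2$. The value
$\Delta=\lambda^2=(c-1)/12$ is attained at $J=p=0$.
\end{proof}

Together with Corollary \ref{gapbound}, this determines the optimal bound
near $c=1$.

\begin{corollary}
\label{sharp}
Let $\Delta^*(c)$ be the supremum of $\gap$ over all modular spectra with
central charge $c$. Then, for $1<c<c_0$,
$$\frac{c-1}{12}\leq\Delta^*(c)\leq
\frac{c-1}{12}\Big(1+\frac{C'}{|\log(c-1)|}\Big).$$
The same holds for the supremum over spectra without currents.
\end{corollary}

\appendix
\section{Appendix}

Here we prove Lemma \ref{poincare}. Let $\Gamma_\infty\subset\modg$ be the
subgroup of upper triangular matrices, which leaves each $e_{J,p}$ invariant.
The nontrivial cosets in $\Gamma_\infty\backslash\modg$ are labelled by the
bottom rows $(s,d)$, with $s\geq 1$ and $d$ prime to $s$. Let $\gamma$ be a
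matrix with this bottom row and with upper left entry $a$. Put
$\tau'=\tau+d/s$. Then
$$\gamma\tau=\frac as-\frac1{s^2\tau'},\qquad
\im\gamma\tau=\frac{\tau_2}{s^2|\tau'|^2}.$$
We subtract from $e_{J,p}(\gamma\tau)$ a term which does not depend on $p$,
and define
\begin{align*}
f_\gamma(\tau)&=e_{J,p}(\gamma\tau)-e^{2\pi iJa/s}\sqrt{\im\gamma\tau}\\
&=e^{2\pi iJa/s}\,\frac{\sqrt{\tau_2}}{s|\tau'|}
\Big(\exp\Big(-\frac{i\pi P^2}{s^2\tau'}
+\frac{i\pi\bar P^2}{s^2\bar\tau'}\Big)-1\Big).
\end{align*}
For fixed $\tau_2$ this is $O(s^{-3}|\tau'|^{-2})$. Its sum over $d$ is
$O(s^{-2})$, so $\sum_\gamma f_\gamma$ converges absolutely. It follows that
the Poincar\'e series
$$\sum_{\gamma\in\Gamma_\infty\backslash\modg}
(e_{J,p_1}-e_{J,p_2})(\gamma\tau)$$
converges absolutely, and hence is invariant. It is thus enough to show that
the sum of $f_\gamma$ over the nontrivial cosets is
$\langle K_{J,p}\rangle$.

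For every $k\in\CC$ we have
$\int_\RR e^{i\pi\tau'u^2}\cos(2\pi ku)\,du
=(-i\tau')^{-1/2}e^{-i\pi k^2/\tau'}$. This formula and its complex conjugate
give
$$f_\gamma(\tau)=\frac{4e^{2\pi iJa/s}}s\int_0^\infty\!\!\int_0^\infty
k_s\,\sqrt{\tau_2}\,e^{i\pi\tau'P'^2-i\pi\bar\tau'\bar P'^2}\,dP'\,d\bar P',$$
where $k_s$ is the bracket in (\ref{kernel}). Change the variables to
$J'=(P'^2-\bar P'^2)/2\in\RR$ and $p'=\min(P',\bar P')$. Then
$dP'd\bar P'=dJ'dp'/Q'$, and
$$f_\gamma(\tau)=\frac{4e^{2\pi iJa/s}}s\int_\RR e^{2\pi iJ'd/s}
\Big(\int_0^\infty k_s\,e_{J',p'}(\tau)\,\frac{dp'}{Q'}\Big)dJ' .$$
By (\ref{cos}), the inner integral is $e^{2\pi iJ'\tau_1}$ times a continuous,
exponentially decreasing function of $J'$ which does not depend on $\tau_1$.
Moreover $f_\gamma=O(\tau_1^{-2})$. Replacing $d$ by $d+sl$, $l\in\ZZ$, amounts
to replacing $\tau$ by $\tau+l$. By Poisson summation, the sum over $l$
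therefore turns the integral over $J'$ into a sum over $J'\in\ZZ$.

The sum over the invertible classes $d$ modulo $s$, with $ad\equiv 1$, now
produces $S(J,J';s)=\sum_de^{2\pi i(Ja+J'd)/s}$. The final sum over $s$
converges absolutely by (\ref{cos}) and gives $\langle K_{J,p}\rangle$.
\hfill$\Box$

\end{document}
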